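\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the arithmetical completeness of\\ $\mathsf{NP}$, $\mathsf{ND}$, $\mathsf{NP4}$, and $\mathsf{ND4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}[section]

\newcommand{\PL}{\mathsf{PL}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ND}{\mathsf{ND}}
\newcommand{\NPF}{\mathsf{NP4}}
\newcommand{\NDF}{\mathsf{ND4}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\clo}{\mathrm{cl}}
\newcommand{\ConS}{\mathrm{Con}^{\mathrm{S}}}
\newcommand{\ConL}{\mathrm{Con}^{\mathrm{L}}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
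\newcommand{\num}{\overline}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\bx}{\blacksquare}

\begin{document}

\maketitle

\begin{abstract}
Kogure and Kurahashi proved that each of the non-normal modal logics $\NP$, $\ND$, $\NPF$, and $\NDF$ is arithmetically sound and uniformly arithmetically complete for some $\Sigma_1$ provability predicate.
We give a short, self-contained proof that treats the four logics at once.
The predicate comes from one application of the Fixed-Point Theorem.
The proof needs no relational semantics, no decision procedure for the logics, and no Rosser predicate.
\end{abstract}

\section{Introduction}

Throughout, $T$ is a consistent, primitive recursively axiomatized theory that contains Peano Arithmetic $\PA$ and is formulated in the language $\LA$ of first-order arithmetic.
Whether $T$ proves its own consistency depends on the formula $\PR_T(x)$ chosen to express provability.
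The sentence $\ConL_T :\equiv \neg \PR_T(\gn{0=1})$ is unprovable in $T$ when the following derivability conditions hold:
\begin{description}
    \item[$\D{1}$:] If $T \vdash \varphi$, then $T \vdash \PR_T(\gn{\varphi})$.
    \item[$\D{2}$:] $T \vdash \PR_T(\gn{\varphi \to \psi}) \to (\PR_T(\gn{\varphi}) \to \PR_T(\gn{\psi}))$.
    \item[$\D{3}$:] $T \vdash \PR_T(\gn{\varphi}) \to \PR_T(\gn{\PR_T(\gn{\varphi})})$.
\end{description}
Without $\D{2}$ this can fail.
A construction of Arai \cite{Arai} yields a $\Sigma_1$ predicate satisfying $\D{1}$ and $\D{3}$ for which $T$ proves $\ConL_T$, and even every instance of the scheme
\[
    \ConS_T \colon \quad \neg (\PR_T(\gn{\varphi}) \land \PR_T(\gn{\neg \varphi})).
\]

Solovay \cite{Solovay} showed that, for $\Sigma_1$-sound $T$, the modal principles of the standard provability predicate are those of the logic $\GL$.
The same question for predicates without $\D{2}$ leads to extensions of the pure logic of necessitation $\N$ of Fitting, Marek, and Truszczy\'nski \cite{FMT}.
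Kogure and Kurahashi \cite{KK25} answered it for predicates whose consistency statement is provable.
The provability of $\ConL_T$ gives exactly the logic $\NP$, and the provability of $\ConS_T$ gives exactly $\ND$.
With $\D{3}$ added, one gets $\NPF$ and $\NDF$.
In each case a single $\Sigma_1$ predicate and a single arithmetical interpretation witness the result.

The aim of this paper is to give a simpler proof of their theorem in its full form (Theorem \ref{main}).
Our predicate follows the proofs of $T$ and has one stopping rule, which mentions neither modal formulas nor modal models.
A failure of the consistency statement would set off this rule, and so would a failure of arithmetical completeness.
Thus the same rule gives both halves of the theorem.
Section \ref{Prev} contains the definitions and discusses earlier constructions, and Section \ref{AC} contains the proof.

\section{Background and previous works}\label{Prev}

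\subsection{Provability predicates and modal logics}

By a \emph{provability predicate} of $T$ we mean a formula $\PR_T(x)$ such that the conditions $T \vdash \varphi$ and $\PA \vdash \PR_T(\gn{\varphi})$ are equivalent for all $\LA$-formulas $\varphi$.

Modal formulas are built from countably many propositional variables and $\bot$ by $\neg$, $\land$, $\lor$, $\to$, and $\Box$.
We write $\MF$ for the set of them, and $\Sub(A)$ for the set of subformulas of $A$.
The logic $\N$ has the tautologies as its axioms, and its rules are modus ponens and \textsc{Nec}, which infers $\Box A$ from $A$.
The logics $\NP$, $\ND$, $\NPF$, and $\NDF$ have the same rules and, in addition, the axiom schemata indicated by their names:
\[
    \mathsf{P} \colon \neg \Box \bot, \qquad
    \mathsf{D} \colon \neg (\Box A \land \Box \neg A), \qquad
    \mathsf{4} \colon \Box A \to \Box \Box A.
\]

An \emph{arithmetical interpretation based on} $\PR_T(x)$ is a map $f$ from $\MF$ to $\LA$-sentences that commutes with $\neg$, $\land$, $\lor$, $\to$ and satisfies $f(\bot) \equiv (0=1)$ and $f(\Box A) \equiv \PR_T(\gn{f(A)})$.
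Here $\equiv$ is syntactic identity.
The \emph{provability logic} $\PL(\PR_T)$ consists of those $A$ for which $T \vdash f(A)$ holds for every such $f$.

\subsection{Earlier constructions and the idea of this paper}

\paragraph{(1) The original proof.}
Kurahashi \cite{Kura24} proved the arithmetical completeness of $\N$ and three of its extensions by embedding finite models of the semantics of \cite{FMT} into arithmetic.
The proof in \cite{KK25} follows this plan.
It first establishes the finite frame property of the four logics, and deduces that countermodels to all non-theorems can be listed primitive recursively.
Two functions are then defined by simultaneous self-reference: one selects a world of a countermodel and the other enumerates formulas.
For $\ND$ and $\NDF$, the resulting predicate is a Rosser predicate on the image of the intended interpretation and a variant of Arai's predicate outside it.
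The verification of $\D{3}$ requires an analysis of iterated provability statements modulo double negation.
A second construction handles $\NP$ and $\NPF$.

The sequel \cite{KK26} introduces a semantics based on closure operators and proves the arithmetical completeness of five logics with the axiom $\mathsf{C}$: $\Box A \land \Box B \to \Box (A \land B)$.
It too proceeds by embedding primitive recursively presented countermodels.
For $\GL$, Becker and Sierra Miranda \cite{BS} avoid Kripke semantics by embedding failed proof searches.

\paragraph{(2) The present proof.}
At stage $s$, our predicate has accepted the theorems whose proofs are less than $s$.
It asks whether it could now fix its whole extension in such a way that the required consistency and closure conditions hold, but the theorems with proofs up to and including $s$ cannot all be true, for propositional reasons.
If it can, it does so and stops.
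Since $T$ is consistent, this never actually happens.
A counterexample to a modal formula is needed only in the metatheory, to show that the predicate would otherwise have stopped.
It therefore does not have to be effective, and a Boolean valuation is enough.

\paragraph{(3) Sources of the ideas.}
The device of following the proofs of $T$ until a self-referential event occurs is due to Guaspari and Solovay \cite{GS}, building on \cite{Solovay}.
Answering a proof of $\neg \PR_T(\gn{\varphi})$ by making $\PR_T(\gn{\varphi})$ true is the idea of Arai's construction \cite{Arai} as used in \cite{KK25}.
Stopping when the theorems found so far have no suitable truth assignment appears in Kurahashi \cite{Kura21}.
Describing the extension of $\Box$ as the closure of a finite set is the basis of the semantics in \cite{KK26}.
The principle of realizing whichever finite behavior $T$ rules out is familiar from Kripke \cite{Kripke} and Woodin \cite{Woodin}.
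Our contribution is the particular stopping rule below, together with the two minimal counterexample arguments which show that it suffices (Claims \ref{safe} and \ref{complete}).

\section{The arithmetical completeness of $\NP$, $\ND$, $\NPF$, and $\NDF$}\label{AC}

We use only standard facts about arithmetic (see \cite{HP}): the formalization of syntax and of primitive recursion in $\PA$, the Fixed-Point Theorem, and the soundness and $\Sigma_1$-completeness of $\PA$.

We identify $\LA$-formulas with their G\"odel numbers.
We identify the propositional variables of the modal language with distinct numbers that are \emph{not} $\LA$-formulas.
As in \cite{KK25,Kura24}, the coding is a usual one, for which $\PA$ verifies the following.
A formula is greater than each of its proper subformulas, and greater than each $n$ whose numeral $\num{n}$ occurs in it.
A proof has a single conclusion and is at least as large as that conclusion.

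Let $P_s$ be the set of formulas that have a $T$-proof less than $s$, and let $\Th(T) := \bigcup_s P_s$.
Then
\[
    P_0 = \emptyset, \qquad P_s \subseteq P_{s+1} \subseteq \{0, \ldots, s\}, \qquad |P_{s+1} \setminus P_s| \leq 1.
\]
A \emph{valuation} is a map $v$ from $\LA$-formulas to $\{0,1\}$ that respects the truth tables of $\neg$, $\land$, $\lor$, $\to$.
Its values may be chosen freely on the \emph{prime} formulas, that is, on the formulas that are atomic or begin with a quantifier.
It \emph{satisfies} a set of formulas if it gives all of them the value $1$.

\begin{thm}[Kogure and Kurahashi {\cite[Theorems 4.1 and 5.1]{KK25}}]\label{main}
For each $L \in \{\NP, \ND, \NPF, \NDF\}$, there is a $\Sigma_1$ provability predicate $\PR_T(x)$ of $T$ with the following properties:
\begin{enumerate}
    \item \textup{(Arithmetical soundness)}
    If $L \vdash A$, then $\PA \vdash f(A)$ for every arithmetical interpretation $f$ based on $\PR_T(x)$.
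    \item \textup{(Uniform arithmetical completeness)}
    There is one arithmetical interpretation $f$ based on $\PR_T(x)$ such that $L \vdash A \iff T \vdash f(A)$ for all $A \in \MF$.
\end{enumerate}
\end{thm}

\begin{proof}
The definitions below depend on a formula $\pi(x)$, which will become $\PR_T(x)$.
We assume that $\pi(x)$ begins with $\exists$ and has exactly one free variable $x$.
For any number $n$, let $\bx n$ be the sentence $\pi(\num{n})$.
The map $\bx$ is injective, $n < \bx n$, and $\bx n$ is a prime formula different from $0=1$.
We write $\bx^k$ for its $k$-th iterate.
For a set $Y$ of numbers, let
\[
    \clo(Y) := \begin{cases}
        Y & \text{if } L \in \{\NP, \ND\}, \\
        Y \cup \{\bx^k \varphi \mid \varphi \in Y \text{ is an } \LA\text{-formula},\ k \geq 1\} & \text{if } L \in \{\NPF, \NDF\}.
    \end{cases}
\]
Note that $0=1$, a negation, or a propositional variable belongs to $\clo(Y)$ only if it belongs to $Y$.

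\begin{itemize}
    \item For $L \in \{\NP, \NPF\}$, the set $Y$ is \emph{safe} if $\clo(Y)$ does not contain $0=1$.
    For $L \in \{\ND, \NDF\}$, it is \emph{safe} if $\clo(Y)$ contains no pair of formulas $\varphi$, $\neg \varphi$.
    \item A \emph{$Y$-valuation} is a valuation $v$ such that $v(0=1) = 0$ and, for all $n$,
    \[
        v(\bx n) = 1 \iff n \in \clo(Y).
    \]
    \item An \emph{exit at $s$} is a safe set $Y$ such that $P_s \subseteq Y \subseteq \{0, \ldots, s\}$ and no $Y$-valuation satisfies $P_{s+1}$.
\end{itemize}
Call $s$ \emph{open} if there is no exit at any $t < s$.
Let $Y_s$ be the exit at $s$ with the least code if there is an exit at $s$, and let $Y_s := P_s$ otherwise.

For finite $Y$, the relations ``$n \in \clo(Y)$'', ``$Y$ is safe'', and ``$Y$ is an exit at $s$'' are primitive recursive, uniformly in $\pi$.
Indeed, the first is decided by a bounded search because $\bx$ increases numbers, and the second only requires inspecting $0=1$ and the negations in $Y$.
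Whether some $Y$-valuation satisfies $P_{s+1}$ is decided by a truth table on the prime subformulas of the members of $P_{s+1}$.
Accordingly, inside $\PA$ we consider only those $Y$-valuations which make finitely many prime formulas true apart from the sentences $\bx n$.
These are coded by numbers.

By the Fixed-Point Theorem, there is a $\Sigma_1$ formula $\PR_T(x)$ such that
\begin{equation}\label{fix}
    \PA \vdash \forall x \, \bigl( \PR_T(x) \leftrightarrow \exists s \, (s \text{ is open} \land x \in \clo(Y_s)) \bigr),
\end{equation}
where the notions on the right are taken for $\pi(x) \equiv \PR_T(x)$, as they will be from now on.
The usual diagonalization substitutes a numeral into a $\Sigma_1$ formula, which we may take to begin with $\exists$ and to contain $x$ free.
So $\PR_T(x)$ has the form required of $\pi(x)$.

The following is immediate from the definitions, also within $\PA$:
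\begin{equation}\label{chain}
    \text{if $s$ is open and $t < s$, then } Y_t = P_t \subseteq P_s \subseteq Y_s.
\end{equation}

\begin{cl}\label{noexit}
In the standard model there is no exit at any $s$, and $\PR_T(x)$ is a provability predicate of $T$.
\end{cl}
\begin{proof}
Suppose that $s$ is the least number at which there is an exit.
Then $\PA$ computes $Y_s$ and proves that the open numbers are exactly $0, \ldots, s$.
By (\ref{fix}) and (\ref{chain}), $\PA$ proves $\bx n$ for each $n \in \clo(Y_s)$ and $\neg \bx n$ for each $n \notin \clo(Y_s)$.
Hence truth in a model of $T$, under any assignment to the variables, is a $Y_s$-valuation.
It satisfies $P_{s+1}$, although $Y_s$ is an exit at $s$.
This contradiction proves the first assertion.

So every $s$ is open and $Y_s = P_s$.
By (\ref{fix}), the $\Sigma_1$ sentence $\bx \varphi$ is true, or equivalently provable in $\PA$, exactly when $\varphi \in \clo(\Th(T))$.
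In particular, $T \vdash \varphi$ implies $T \vdash \bx \varphi$.
Thus $\clo(\Th(T)) = \Th(T)$, and the second assertion follows.
\end{proof}

\begin{cl}\label{safe}
$\PA$ proves: ``for every open $s$, the set $P_s$ is safe''.
\end{cl}
\begin{proof}
We use induction on $s$ in $\PA$.
The empty set $P_0$ is safe.
Let $s+1$ be open.
Then $s$ is open, so $P_s$ is safe.
Since $P_s$ is not an exit at $s$, some $P_s$-valuation $v$ satisfies $P_{s+1}$.
Hence $P_{s+1}$ contains neither $0=1$ nor a pair $\varphi$, $\neg \varphi$.
This shows that $P_{s+1}$ is safe, except when $L = \NDF$.

Let $L = \NDF$ and suppose that $P_{s+1}$ is not safe.
Write $P_{s+1} = P_s \cup \{\psi\}$, and call the formulas $\neg \bx^k \psi$ with $k \geq 1$ \emph{critical}.
We show that
\begin{equation}\label{crit}
    \text{every subset $Y$ of $P_{s+1}$ that is not safe contains a critical formula.}
\end{equation}
The valuation $v$ satisfies $\clo(P_s)$, because each member of $\clo(P_s) \setminus P_s$ is $\bx \chi$ for some $\chi \in \clo(P_s)$.
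Also $v(\psi) = 1$.
So every member of $\clo(P_{s+1})$ that is false under $v$ has the form $\bx^k \psi$ with $k \geq 1$.
Now let $\varphi, \neg \varphi \in \clo(Y)$.
One of the two is false under $v$, and $\neg \varphi$ does not have this form, so $\varphi$ does.
Thus $\neg \varphi$ is critical, and being a negation it belongs to $Y$.
This proves (\ref{crit}).

By (\ref{crit}), there is a least $t \leq s$ such that $P_{t+1}$ contains a critical formula, say $\neg \bx^k \psi$.
Let
\[
    Y := P_t \cup \{\psi\}.
\]
No member of $P_t$ is critical, and $\psi$ is smaller than every critical formula, so $Y$ is safe by (\ref{crit}).
Since $\psi < \neg \bx^k \psi \leq t$, we have $P_t \subseteq Y \subseteq \{0, \ldots, t\}$.
Since $\bx^{k-1} \psi \in \clo(Y)$, every $Y$-valuation falsifies the member $\neg \bx^k \psi$ of $P_{t+1}$.
So $Y$ is an exit at $t$, which is impossible because $s+1$ is open.
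\end{proof}

\begin{cl}\label{sound}
If $L \vdash A$, then $\PA \vdash f(A)$ for every arithmetical interpretation $f$ based on $\PR_T(x)$.
\end{cl}
\begin{proof}
Argue in $\PA$.
For open $s$, the set $Y_s$ is either an exit or $P_s$, so it is safe by Claim \ref{safe}.
By (\ref{fix}) and (\ref{chain}), the extension of $\PR_T(x)$ is the union of an increasing chain of closures of safe sets.
Hence it omits $0=1$ if $L \in \{\NP, \NPF\}$, and it contains no pair $\varphi$, $\neg \varphi$ if $L \in \{\ND, \NDF\}$.
If $L \in \{\NPF, \NDF\}$, it contains $\bx \varphi$ whenever it contains a formula $\varphi$.

Thus $\PA$ proves the interpretations of all axioms of $L$.
Provability of $f(A)$ in $\PA$ is preserved by modus ponens, and it is preserved by \textsc{Nec} because $T$ contains $\PA$ and $\PR_T(x)$ is a provability predicate.
\end{proof}

From now on, let $f$ be the arithmetical interpretation based on $\PR_T(x)$ with
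\[
    f(p) :\equiv \bx p
\]
for every propositional variable $p$.
The outermost form of $A$ can be read off from $f(A)$.
Indeed, $f(\bot)$ is atomic, $f(p)$ is $\bx n$ for a number $n$ that is not a formula, $f(\Box B)$ is $\bx n$ for the formula $n = f(B)$, and in the other cases $f$ preserves the main connective.
By induction, $f$ is injective.
Moreover, for every $\LA$-formula $\varphi$,
\begin{equation}\label{read}
    \begin{gathered}
    \text{if $f(A)$ is $\neg \varphi$ or $\bx \varphi$, then $A$ is $\neg B$ or $\Box B$, respectively,}\\
    \text{for some $B$ with $f(B) \equiv \varphi$.}
    \end{gathered}
\end{equation}

\begin{cl}\label{complete}
If $T \vdash f(A)$, then $L \vdash A$.
\end{cl}
\begin{proof}
Suppose not.
Take the least $s$ such that $f(A) \in P_{s+1}$ for some $A$ with $L \nvdash A$, and fix such an $A$.
Since $L$ contains the tautologies and is closed under modus ponens, $A$ is not a propositional consequence of the theorems of $L$.
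So there is a Boolean valuation $w \colon \MF \to \{0,1\}$, treating variables and boxed formulas as atoms, that makes all theorems of $L$ true and $A$ false.
Let $Y := P_s \cup Z$, where
\[
    Z := \{p \in \Sub(A) \mid w(p) = 1\} \cup \{f(B) \mid \Box B \in \Sub(A),\ w(\Box B) = 1\}
\]
and $p$ ranges over propositional variables.
We show that $Y$ is an exit at $s$, contrary to Claim \ref{noexit}.
Every member of $Z$ is less than $f(A)$, and $f(A) \leq s$, so $P_s \subseteq Y \subseteq \{0, \ldots, s\}$.

First we prove, by induction on $B \in \MF$, that
\begin{equation}\label{box}
    f(B) \in \clo(Y) \ \Longrightarrow\ w(\Box B) = 1.
\end{equation}
If $f(B) \in P_s$, then $L \vdash B$ by the minimality of $s$, and so $L \vdash \Box B$.
If $f(B) \in Z$, then $w(\Box B) = 1$ because $f$ is injective.
In the remaining case, $L \in \{\NPF, \NDF\}$ and $f(B) \equiv \bx \varphi$ for a formula $\varphi \in \clo(Y)$.
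By (\ref{read}), $B \equiv \Box C$ with $f(C) \equiv \varphi$.
The induction hypothesis gives $w(\Box C) = 1$, and the axiom $\mathsf{4}$ gives $w(\Box B) = 1$.

Next we check that $Y$ is safe.
If $L \in \{\NP, \NPF\}$, then $w(\Box \bot) = 0$, so $f(\bot) \notin \clo(Y)$ by (\ref{box}).
Let $L \in \{\ND, \NDF\}$, and suppose that $\varphi$ and $\neg \varphi$ belong to $\clo(Y) = \clo(P_s) \cup \clo(Z)$.
By Claims \ref{noexit} and \ref{safe}, $P_s$ is safe.
So one of the two formulas belongs to $\clo(Z)$, and hence to the image of $f$.
In either case, by (\ref{read}), they are $f(B)$ and $f(\neg B)$ for some $B$.
Then (\ref{box}) gives $w(\Box B) = w(\Box \neg B) = 1$, contrary to the axiom $\mathsf{D}$.

Finally, let $v$ be any $Y$-valuation.
We have $v(f(C)) = w(C)$ for all $C \in \Sub(A)$.
For a variable $p$, this holds because $p \in \clo(Y)$ is equivalent to $p \in Z$.
For $C \equiv \Box B$, it holds by (\ref{box}) and the definition of $Z$.
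For $\bot$ both values are $0$, and the connectives are handled by induction.
Therefore $v(f(A)) = 0$, so $v$ does not satisfy $P_{s+1}$.
Thus $Y$ is an exit at $s$.
\end{proof}

By Claim \ref{noexit}, $\PR_T(x)$ is a $\Sigma_1$ provability predicate of $T$.
Clause 1 is Claim \ref{sound}, and Clause 2 follows from Claims \ref{sound} and \ref{complete}.
\end{proof}

The characterizations of the four logics given in \cite{KK25} follow.
Let $\mathcal{K}_{\NP}$ and $\mathcal{K}_{\ND}$ be the classes of provability predicates of $T$ for which $T \vdash \ConL_T$ and $T \vdash \ConS_T$, respectively.
Let $\mathcal{K}_{\NPF}$ and $\mathcal{K}_{\NDF}$ be their subclasses defined by $\D{3}$.

\begin{cor}
For each $L \in \{\NP, \ND, \NPF, \NDF\}$,
\begin{align*}
    L & = \bigcap \{\PL(\PR_T) \mid \PR_T(x) \in \mathcal{K}_L\} \\
      & = \bigcap \{\PL(\PR_T) \mid \PR_T(x) \in \mathcal{K}_L \text{ is } \Sigma_1\},
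\end{align*}
and $L = \PL(\PR_T)$ for some $\Sigma_1$ member $\PR_T(x)$ of $\mathcal{K}_L$.
\end{cor}
\begin{proof}
The provability logic of any member of $\mathcal{K}_L$ contains the axioms of $L$ and is closed under its rules.
The predicate of Theorem \ref{main} belongs to $\mathcal{K}_L$ by Clause 1, and its provability logic is contained in $L$ by Clause 2.
\end{proof}

\section{Concluding remarks}

The interaction of $\mathsf{D}$ and $\mathsf{4}$, which is the main difficulty in \cite{KK25}, is handled here by the choice of the set $P_t \cup \{\psi\}$ in Claim \ref{safe}.
The embedding of countermodels is replaced by the choice of $P_s \cup Z$ in Claim \ref{complete}.
The finite frame property and the decidability of the four logics, also proved in \cite{KK25}, are neither used nor reproved.

The argument of Claim \ref{sound} takes place inside $\PA$ with $\varphi$ as a variable.
Hence, for $\ND$ and $\NDF$, $\PA$ proves the single sentence saying that $\PR_T(x)$ holds of no formula together with its negation, which implies the whole scheme $\ConS_T$.
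Likewise, for $\NPF$ and $\NDF$, it proves $\D{3}$ with a quantifier over all formulas.

The construction also gives some other known results.
If every set is declared safe, we obtain Theorem \ref{main} for $\N$ and $\mathsf{N4}$, whose arithmetical completeness is due to Kurahashi \cite{Kura24}.
For the logics $\mathsf{CN}$, $\mathsf{CN4}$, $\mathsf{CNP}$, and $\mathsf{CNP4}$ of \cite{KK26}, one adds the formation of conjunctions to the operations that generate $\clo(Y)$.
The set $\Th(T)$ is still closed, only the first paragraph of the proof of Claim \ref{safe} is needed, and the induction for (\ref{box}) has one more case, which is settled by the axiom $\mathsf{C}$.

Our proof relies on the fact that $\clo$ only builds larger formulas from smaller ones.
This is lost for predicates that must respect provable equivalence, so the proof does not apply as it stands to the logics $\mathsf{EN4}$, $\mathsf{ENP4}$, and $\mathsf{ECN4}$, which were left open in \cite{KK25}.

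\end{document}
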